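\documentclass[leqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}
\newcommand{\g}{\mathfrak g}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\s}{\mathfrak s}
\newcommand{\w}{\mathfrak w}
\newcommand{\f}{\mathfrak f}
\newcommand{\R}{\mathbb R}
\newcommand{\bV}{\mathbb V}
\newcommand{\bL}{\mathbb L}
\newcommand{\bD}{\mathbb D}
\newcommand{\bS}{\mathbb S}
\newcommand{\bT}{\mathbb T}
\newcommand{\bW}{\mathbb W}
\newcommand{\bK}{\mathbb K}
\newcommand{\bJ}{\mathbb J}
\newcommand{\bP}{\mathbb P}
\newcommand{\G}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\ds}{\partial^{*}}
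\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ad}{Ad}

\begin{document}
\title{Contact $k$-Path Geometries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A contact $k$-path geometry is a family of $k$-dimensional isotropic submanifolds of a $(2n-1)$-dimensional contact manifold, one tangent to each isotropic $k$-plane. The equivalence problem is solved for all $1\le k\le n-1$, with no condition on the torsion, by a Cartan connection that is uniquely determined by linear conditions on its curvature. This connection is normal exactly when the contact torsion is trace free, and regular exactly when the contact torsion vanishes. For $2\le k\le n-2$ the contact torsion is the only obstruction to flatness, and the largest symmetry dimension of a non-flat geometry is determined. If integrability is dropped altogether, natural Cartan connections still exist, except precisely when $k=2$ and $n\ge4$.
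\end{abstract}
\maketitle

\section{Introduction}

A \textbf{contact $k$-path geometry} on a contact manifold $(M,H)$ of dimension $2n-1$ is a smooth family of $k$-dimensional isotropic submanifolds, exactly one of which is tangent to each plane in an open subset $N$ of the bundle $IG(k,H)$ of isotropic $k$-planes (see Definition \ref{def}). Two families are equivalent if a contactomorphism carries one to the other. The flat model consists of the $k$-dimensional isotropic linear subspaces of a projectivized symplectic vector space.

Take the contact form $\theta=dz-p_\alpha dt^\alpha+\omega_{ij}x^idx^j$, where $1\le\alpha\le k$ and $1\le i,j\le 2(n-1-k)$. An isotropic submanifold parameterized by the $t^\alpha$ is given by arbitrary functions $x^i(t)$ and $z(t)$, with $p_\alpha=z_\alpha+\omega_{ij}x^ix^j_\alpha$. Locally a contact $k$-path geometry is a completely integrable system
\begin{equation}\label{pde}
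x^i_{\alpha\beta}=f^i_{\alpha\beta},\qquad
\partial_\gamma r_{\alpha\beta}=h_{\alpha\beta\gamma},\qquad\text{where }
r_{\alpha\beta}=z_{\alpha\beta}+\omega_{ij}x^ix^j_{\alpha\beta},
\end{equation}
and $f,h$ are functions of the coordinates $(t,x,z,p,x^i_\alpha,r_{\alpha\beta})$ on $N$.

The model is the flag manifold $G/Q$ obtained by crossing nodes $1$ and $k+1$ of the diagram $C_n$, and the equivalence problem asks for a canonical Cartan connection of this type on $N$. Earlier work concerns the two ends of the range of $k$. The case $n=2$ is that of third order ordinary differential equations, treated by S.-S. Chern \cite{Chern} and by H. Sato and A. Yoshikawa \cite{SY}. The Legendrian case $k=n-1$ was studied by S. H. Wang \cite{Wang}, and falls under N. Tanaka's theory \cite{Tanaka,Yamaguchi}. For $k=1$, D. Fox \cite{Fox} defined a contact torsion $\Pi$. His main theorem says that a compatible regular Cartan connection inducing the geometry exists if and only if $\Pi=0$, and that exactly one such connection is then normal. He left open the normalization of the connection when $\Pi\ne0$. He also proposed the geometries with $1<k<n-1$, expecting them to behave much as for $k=1$.

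Theorem \ref{main} removes both restrictions from Fox's theorem. For every $k$, every contact $k$-path geometry is induced by a unique compatible Cartan connection whose curvature lies in an explicit linear subspace. A contact torsion $\Pi$ is defined for all $k$. By Theorem \ref{torsionthm}, the connection is normal if and only if $\tr\Pi=0$, and regular if and only if $\Pi=0$.

The range $2\le k\le n-2$ turns out to differ sharply from its endpoints. There $\Pi=0$ forces local flatness, so no curved geometry is induced by a regular Cartan connection. Curved geometries are nevertheless plentiful, and every algebraically possible value of $\Pi$ occurs (Example \ref{ex}). In particular there are geometries whose canonical connection is normal but not regular, which does not happen for $k=1$. Theorem \ref{gap} shows that in this range the largest dimension of the symmetry algebra of a non-flat geometry is
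\begin{equation}\label{bound}
n^2-n+3+\tbinom{k+1}{2}+(n-k-1)^2 .
\end{equation}

Theorem \ref{main} uses only part of the integrability of \eqref{pde}. Theorem \ref{general} decides whether even that part is needed. With no integrability hypothesis, a natural Cartan connection inducing the structure exists if and only if $k\ne2$ or $n=3$.

The proof has two ingredients. First, the usual grading of $\mathfrak{sp}(n,\R)$ is replaced by one that gives the two crossed nodes degrees $3$ and $1$ (for $k\le n-2$). The contact torsion has homogeneity zero for the usual grading, but positive degree for this one. Second, the normality condition $\ds\kappa=0$ is replaced by an eigenvalue equation for Kostant's Laplacian, with eigenvalue $k+2$.

Several ideas are borrowed. The connections used are direction dependent versions of the ambient symplectic connections of \cite{Foxproj}, where contact projective structures with torsion are given non-normal Cartan connections. Direction dependent connections for families of submanifolds go back to J. Douglas \cite{Douglas}. Filtrations not generated by their first step, and normalization degree by degree, belong to T. Morimoto's theory \cite{Morimoto}; see also \cite{Cap}. Other non-regular parabolic geometries were treated by S. Armstrong \cite{Armstrong}. Lifting tensors by separating Casimir eigenvalues is a method of A. \v{C}ap and V. Sou\v{c}ek \cite{CSou}. The proof of Theorem \ref{gap} adapts the method of B. Kruglikov and D. The \cite{KT}.

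\section{Contact $k$-Path Geometries}

\subsection{Definitions and Notation}
Fix $n\ge2$ and $1\le k\le n-1$, and put $m=n-1-k$. Let $N\subset IG(k,H)$ be open, with projection $\pi:N\to M$. Let $V=\ker\pi_*$. At $L\in N$, let $E$, $E^\perp$ and $\cH$ be the preimages under $\pi_*$ of $L$, of its skew complement $L^\perp\subset H$, and of $H$. The space $V_L\subset\Hom(L,H/L)$ contains $U_L=\Hom(L,L^\perp/L)$. This gives the canonical filtration
\begin{equation}\label{filt}
U\subset V\subset E\subset E^\perp\subset\cH\subset TN .
\end{equation}

\begin{definition}\label{def}
A \textbf{splitting} is a subbundle $W$ with $E=V\oplus W$. It is \textbf{semi-integrable} if $[W,W]\subset E$, and it is a \textbf{contact $k$-path geometry} if $[W,W]\subset W$. An \textbf{equivalence} is a diffeomorphism that is locally the lift of a contactomorphism and carries one splitting to the other.
\end{definition}

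\subsection{Flat Model for Contact $k$-Path Geometries}
Let $(\bV,\Omega)$ be a real symplectic vector space of dimension $2n$. Write
\[
\bV=\R a\oplus B\oplus F\oplus B'\oplus\R a',
\]
where $B$ and $B'$ have bases $b_\alpha$ and $b^\alpha$ $(1\le\alpha\le k)$, and $F$ has a basis $f_i$ $(1\le i\le 2m)$. Up to skew symmetry, the non-zero pairings are $\Omega(a,a')=1$, $\Omega(b_\alpha,b^\beta)=\delta_\alpha^\beta$ and $\Omega(f_i,f_j)=\omega_{ij}$. Put $\bL=\R a\oplus B$, so that $\bL^\perp=\bL\oplus F$ and $a^\perp=\bL^\perp\oplus B'$.

Identify $\g=\mathfrak{sp}(\bV)$ with $S^2\bV$ by $(uv)w=\Omega(u,w)v+\Omega(v,w)u$. For $x\in B\oplus F\oplus B'$ put $X_x=-a'x$, and put $A_i^\alpha=-b^\alpha f_i$. Then $X_xa=x$ and $A_i^\alpha b_\beta=\delta^\alpha_\beta f_i$.

Let $G=CSp(\bV)/\R^\times$. With this group no co-orientation of $H$ is needed. Let $P$ be the stabilizer of $\R a$, and let $Q\subset P$ be the stabilizer of the flag $\R a\subset\bL$. An element $g\in P$ acts on $\bV$ through its unique representative fixing $a$, which multiplies $\Omega$ by a factor $\chi(g)$. The map $\g\to\bV$, $X\mapsto Xa$, is then $P$-equivariant and onto, with kernel $\s=S^2(a^\perp)$. Moreover $\p=\s+\q$, and the nilradical of $\p$ is $\p_+=a\,a^\perp\subset\s$.

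The space $G/P=\bP(\bV)$ is a contact manifold, and $G/Q$ is its bundle of isotropic $k$-planes. The terms of \eqref{filt} correspond to the $Q$-submodules of $\g$ obtained by adding to $\q$, in succession,
\begin{equation}\label{pieces}
B'F,\qquad B'B',\qquad a'B,\qquad a'F,\qquad a'B',\qquad \R a'a'.
\end{equation}
In particular $V$, $E$, $E^\perp$, $\cH$ correspond to the conditions that $Xa$ lie in $\R a$, $\bL$, $\bL^\perp$, $a^\perp$. The flat contact $k$-path geometry corresponds to $\w=\q+a'B$, the stabilizer of $\bL$.

Two gradings will be used. The usual one, called \textbf{homogeneity}, assigns $2,1,0,-1,-2$ to the five summands of $\bV$ when $m>0$. When $m=0$ it assigns $\frac32,\frac12,-\frac12,-\frac32$ to the four non-zero summands. The other, called \textbf{degree}, assigns
\[
4,\quad 1,\quad 0,\quad -1,\quad -4
\]
to the five summands. Subscripts on modules refer to degree. For either grading, $\g=\g_-\oplus\g_0\oplus\q_+$ is the decomposition by sign, $\q=\g_0\oplus\q_+$, and $Q=G_0\ltimes\exp\q_+$. Hence $Q$ preserves the filtrations defined by both gradings.

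\subsection{Canonical Filtration and Contact Torsion}
The spaces \eqref{pieces} have degrees $-1,-2,-3,-4,-5,-8$. On the model, and hence by Darboux's theorem on every $N$, it follows that
\begin{equation}\label{brackets}
[E,U]\subset E^\perp,\qquad [E,E^\perp]\subset\cH .
\end{equation}

\begin{lemma}\label{tensor}
Let $W$ be semi-integrable. For sections $X,Y,Z$ of $W$ and $A$ of $U$, the formula
\[
\Pi(X,Y,Z;A)=[X,[Y,[Z,A]]]\mod\cH
\]
defines a section $\Pi$ of $S^3W^*\otimes U^*\otimes TN/\cH$.
\end{lemma}

\begin{proof}
By \eqref{brackets}, the fields $[X,[[Y,Z],A]]$ and $[[X,Y],[Z,A]]$ lie in $\cH$. So the expression is symmetric in $X,Y,Z$. It is linear over functions in $X$ because $W\subset\cH$. It is linear over functions in $A$ because brackets of $A$ with at most two sections of $W$ lie in $\cH$.
\end{proof}

Call $\Pi$ the \textbf{contact torsion}. The bracket pairs $W$ non-degenerately with $\cH/E^\perp$, so for $k=1$ this is the invariant of \cite{Fox}. For $k=n-1$ it is zero, since $U=0$. As $U\simeq\Hom(W,E^\perp/E)$, one can contract $U^*$ with one factor $W^*$. The result is a section $\tr\Pi$ of $S^2W^*\otimes(E^\perp/E)^*\otimes TN/\cH$. For $k=1$ it determines $\Pi$.

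\begin{example}\label{ex}
Let $h_{\alpha\beta\gamma}$ be totally symmetric functions of the $x^i_\delta$ alone. The system
\[
x^i_{\alpha\beta}=0,\qquad z_{\alpha\beta\gamma}=h_{\alpha\beta\gamma}(x^i_\delta)
\]
is completely integrable: its solutions have $x$ affine and $z$ cubic. Let $Y_\alpha$ be the frame of $W$ dual to the $dt^\alpha$, and write $\mathcal L_\alpha$ for the Lie derivative along $Y_\alpha$. Since $Y_\alpha Y_\beta x^i=0$, one has $\mathcal L_\alpha\mathcal L_\beta\mathcal L_\gamma\theta\equiv dh_{\alpha\beta\gamma}$ modulo the $dt^\delta$. For a section $A$ of $U$, the form $\theta$ annihilates $A$, $\mathcal L_\gamma A$ and $\mathcal L_\beta\mathcal L_\gamma A$. The Leibniz rule therefore gives
\[
\theta\big(\Pi(Y_\alpha,Y_\beta,Y_\gamma;A)\big)=-dh_{\alpha\beta\gamma}(A).
\]
The $dx^i_\delta$ restrict to a coframe of $U$, so linear functions $h$ already realize every value of $\Pi$. For $2\le k\le n-2$, taking $h_{111}=x^1_2$ and all other components zero gives $\Pi\ne0$ and $\tr\Pi=0$.
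\end{example}

\subsection{Local Description of General Splittings}\label{local}
For background on Cartan connections see \cite{CS}. Let $\eta$ be a Cartan connection of type $(G,Q)$ on $\G\to N$, with curvature $K=d\eta+\frac12[\eta,\eta]$. Put $\xi_X=\eta^{-1}(X)$ and $\kappa(X,Y)=K(\xi_X,\xi_Y)$, so that
\begin{equation}\label{comm}
\eta([\xi_X,\xi_Y])=[X,Y]-\kappa(X,Y).
\end{equation}
As in \cite{Fox}, $\eta$ is \textbf{compatible} if the submodules given by \eqref{pieces} induce the filtration \eqref{filt}. Then $\w$ induces a splitting. A \textbf{section} of a $Q$-module will mean an equivariant function on $\G$ with values in it.

The form $\langle X,Y\rangle=\frac12\tr(XY)$ identifies $(\g/\q)^*$ with $\q_+$ and $(\g/\p)^*$ with $\p_+$. Put $C^j=\Lambda^j\q_+\otimes\g$, so that $\kappa$ is a section of $C^2$. For a section $\Psi$ of $C^1$, the formula
\[
d_\eta\Psi(X,Y)=(\xi_X\Psi)(Y)-(\xi_Y\Psi)(X)+[X,\Psi Y]-[Y,\Psi X]-\Psi[X,Y]
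\]
defines a section of $C^2$, since it vanishes for $X\in\q$ by equivariance. Finally, put $\sigma=\eta a$ and $\theta=\Omega(a,\sigma)$. Then
\begin{equation}\label{dsigma}
d\sigma+\eta\wedge\sigma=Ka,\qquad
d\theta(\xi,\zeta)=2\Omega(\sigma(\xi),\sigma(\zeta))+\Omega(a,K(\xi,\zeta)a).
\end{equation}

For the rest of this subsection, use a Darboux chart to regard $N$ as an open subset of $G/Q$. Let $\G\subset G$ be its preimage, $\eta_0$ the Maurer--Cartan form, and $\tilde X$ the left invariant field generated by $X$.

An element $\Gamma\in\p_+\otimes\s$ is a linear map $\g\to\s$ vanishing on $\p$. Write $\Gamma_x=\Gamma(X)$ when $Xa=x$, and put
\[
\Gamma(x,y,z)=\Omega(\Gamma_xy,z).
\]
Up to a character of $P$, this identifies $\p_+\otimes\s$ with the trilinear forms on $\bV/\R a$ that are symmetric in the last two arguments. \emph{All degrees in $\p_+\otimes\s$ are positive.} The degree one part of $\Gamma$ consists of its values on $B\times B\times B$. The degree two part consists of its values with two arguments in $B$ and one in $F$.

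For a section $\Gamma$ of $\p_+\otimes\s$ put
\[
\eta_\Gamma=\eta_0+\Gamma(\eta_0).
\]
Since $\Gamma\circ\Gamma=0$, this is a Cartan connection, with $\eta_0(\xi_X)=X-\Gamma X$. It is compatible, because $\eta_\Gamma a=\eta_0a$ and $\xi_X=\tilde X$ for $X\in\p$. It induces the splitting spanned by the $X_x-\Gamma_x$, $x\in B$, modulo $\q$.

An element $Y\in\s$ lies in $\q$ exactly when $\Omega(Y\bL,\bL^\perp)=0$. So $\bW=\Hom(\w/\q,\p/\q)$ is the module of restrictions $\res\Gamma$ of the above forms to $\bL\times\bL\times\bL^\perp$. Splittings correspond bijectively to sections $\gamma$ of $\bW$, in such a way that $\eta_\Gamma$ induces the splitting with $\gamma=\res\Gamma$. Let $\bW^+\subset\bW$ consist of the forms symmetric in their first two arguments.

For $A\in\p$ put $D_A\Gamma=\tilde A\Gamma+A\cdot\Gamma$. This vanishes for $A\in\q$. The curvature of $\eta_\Gamma$ is $K(\tilde X,\tilde Y)=d_{\eta_0}\Gamma(X,Y)+[\Gamma X,\Gamma Y]$, which equals $(D_X\Gamma)(Y)$ when $X\in\p$. Replacing $X$ and $Y$ by $X-\Gamma X$ and $Y-\Gamma Y$ gives
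\begin{equation}\label{curv}
\begin{gathered}
\kappa=d_{\eta_0}\Gamma+R(\Gamma),\\
R(\Gamma)(X,Y)=[\Gamma X,\Gamma Y]-(D_{\Gamma X}\Gamma)(Y)+(D_{\Gamma Y}\Gamma)(X).
\end{gathered}
\end{equation}
In particular
\begin{equation}\label{pieceskappa}
\kappa(X,Y)a=\Gamma(X)Ya-\Gamma(Y)Xa,\qquad \kappa(A,\cdot)=D_A\Gamma\quad(A\in\p).
\end{equation}

\begin{lemma}\label{formula}
A splitting is semi-integrable if and only if $\gamma$ takes values in $\bW^+$. In that case, with $TN/\cH$ trivialized over $\G$ by $\theta$, for $x,y,z\in B$ and $A\in B'F$,
\begin{align}
\tfrac12\Pi(x,y,z;A)&=\gamma(x,y,Az)+\gamma(y,z,Ax)+\gamma(z,x,Ay)-(\tilde A\gamma)(x,y,z),\label{Pi}\\
\tfrac12(\tr\Pi)(x,y,f_j)&=(k+2)\gamma(x,y,f_j)-\textstyle\sum_\alpha(\tilde A_j^\alpha\gamma)(x,y,b_\alpha).\label{trPi}
\end{align}
\end{lemma}

\begin{proof}
Choose $\Gamma$ with $\res\Gamma=\gamma$. Brackets may be computed on $\G$, with the preimages of the bundles involved. By \eqref{comm} and \eqref{pieceskappa}, $[W,W]\subset E$ means that $\Gamma_xy-\Gamma_yx\in\bL$ for $x,y\in\bL$. This is the first claim.

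Write $\xi_x$ for $\xi_{X_x}$. The field $\zeta=[\xi_z,\tilde A]$ has
\[
\eta_0(\zeta)=-X_{Az}+[A,\Gamma_z]+(\tilde A\Gamma)_z,\qquad \sigma(\zeta)=-Az.
\]
Both $\sigma(\zeta)$ and $\sigma(\xi_y)$ are constant, $d\sigma=-\eta_0\wedge\sigma$, and $X_yAz=X_{Az}y=0$. Hence $\zeta'=[\xi_y,\zeta]$ has
\[
\sigma(\zeta')=\eta_0(\xi_y)\sigma(\zeta)-\eta_0(\zeta)y=\Gamma_yAz-[A,\Gamma_z]y-(\tilde A\Gamma)_zy .
\]
By \eqref{dsigma}, $\theta([\xi_x,\zeta'])=2\Omega(\sigma(\zeta'),x)$, which gives \eqref{Pi}. Setting $z=b_\alpha$, $A=A_j^\alpha$ and summing over $\alpha$ gives \eqref{trPi}.
\end{proof}

\subsection{Canonical Cartan Connections}
Kostant's codifferential is $Q$-equivariant and has square zero. Its sign is fixed here by
\begin{equation}\label{codiff}
\ds(Z\otimes Y)=[Z,Y],\qquad \ds(Z\wedge\Psi)=Z\cdot\Psi-Z\otimes\ds\Psi\quad(\Psi\in C^1),
\end{equation}
which is opposite to the sign in \cite{CS}. A Cartan connection is \textbf{normal} if $\ds\kappa=0$, and \textbf{regular} if $\kappa$ has only components of positive homogeneity.

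Let $\bD=(\p_+\otimes\s)\cap\ker\ds$. The space $\bS$ of totally symmetric forms is spanned by the elements $av\otimes vv$ with $v\in a^\perp$, so it lies in $\bD$. Thus there is a decomposition of $P$-modules
\[
\bD=\bS\oplus\bT,
\]
where $\bT$ consists of the elements of $\bD$ with zero total symmetrization. Write $\Gamma_{\bT}$ for the second component of $\Gamma\in\bD$.

\begin{definition}\label{normalized}
A Cartan connection of type $(G,Q)$ is \textbf{quasi-normal} if $\Phi=\frac1{k+2}\ds\kappa$ takes values in $\bT$ and
\begin{equation}\label{norm}
\kappa(X,Y)a=\Phi(X)Ya-\Phi(Y)Xa\qquad\text{for all }X,Y\in\g .
\end{equation}
\end{definition}

These conditions say that $\kappa$ takes values in a fixed $Q$-submodule of $C^2$.

\begin{theorem}\label{main}
Let $n\ge2$ and $1\le k\le n-1$. A splitting is induced by a compatible quasi-normal Cartan connection if and only if it is semi-integrable. In particular, every contact $k$-path geometry is so induced. The connection is unique up to a unique isomorphism covering the identity of $N$. The equivalences of semi-integrable splittings are exactly the maps induced by isomorphisms of these connections.
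\end{theorem}

This connection will be called \textbf{canonical}. The proof uses the following result and three lemmas. Let $\partial$ be the differential of the complex $C^*(\g_-,\g)\simeq C^*$, and put $\Box=\partial\ds+\ds\partial$. Give $a$ the weight $\epsilon_1$, give $b_\alpha$ the weight $\epsilon_{\alpha+1}$, and give $F$ the weights $\pm\epsilon_{k+2},\dots,\pm\epsilon_n$. The $\epsilon_i$ are orthonormal for the chosen invariant form. The simple roots are $\alpha_i=\epsilon_i-\epsilon_{i+1}$ and $\alpha_n=2\epsilon_n$, with reflections $s_i$, and $\rho=(n,n-1,\dots,1)$.

\begin{theorem}[B. Kostant \cite{Kostant}; see {\cite[Section 3.3]{CS}}]\label{kostant}
On any irreducible $\g_0$-submodule of $C^j$ with lowest weight $-\nu$, the operator $\Box$ is the scalar $\frac12(|2\epsilon_1+\rho|^2-|\nu+\rho|^2)$. The irreducible components of $\ker\Box\subset C^2$ have lowest weights $\alpha_i+s_i\alpha_j-s_is_j(2\epsilon_1)$, where $i\ne j$ are such that $\alpha_i$ and $s_i\alpha_j$ are roots of $\q_+$.
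\end{theorem}

In particular $\Box$ preserves every $\g_0$-submodule.

The map $\ds$ sends $\p_+\otimes\s$ into $\p_+$, whose degrees are at least $3$. So in degrees $1$ and $2$ the module $\bD$ is all of $\p_+\otimes\s$. An element $\Phi\in\bT_2$ is determined by its values $\Phi(x,y,f)$, $x,y\in B$, $f\in F$, and these are arbitrary. Write $\bT_2=\bT_2^+\oplus\bT_2^-$ for the parts symmetric and skew in $x,y$. Note that $\bT_1=\bT_2^-=0$ if $k=1$, and that $\bD_2=0$ if $m=0$.

\begin{lemma}\label{eigen}
The operator $\Box$ is zero on $\bS_1$ and invertible on $\bS_{\ge2}$. It equals $3$ on $\bT_1$, equals $k+2$ on $\bS_2\oplus\bT_2^+$, and equals $k+4$ on $\bT_2^-$. Its eigenvalues on $\bT_{\ge3}$ are at least $k+2+\min(k,2m+1)$.
\end{lemma}

\begin{proof}
An element $av_1\otimes v_2v_3$, with $v_j\in a^\perp$ of weight $-\mu_j$, has weight $\epsilon_1-\mu$, where $\mu=\mu_1+\mu_2+\mu_3$. If this is a lowest weight, Theorem \ref{kostant} gives the eigenvalue
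\begin{equation}\label{eig}
\tfrac12(9-|\mu|^2)+d_1+d_2+d_3,\qquad d_j=n-1-\langle\mu_j,\rho-\epsilon_1\rangle .
\end{equation}
If $v_j=b^\alpha$, then $d_j=\alpha-1$. If $v_j\in F$, then $d_j\ge k$, with equality for $\mu_j=\epsilon_{k+2}$. If $v_j\in\bL$, then $d_j\ge k+2m+1$.

So \eqref{eig} is non-negative, and it vanishes only for $\mu=3\epsilon_2$. This gives the lowest weight of the irreducible module $\bS_1$. The modules $\bT_1$, $\bS_2\simeq\bT_2^+$ and $\bT_2^-$ are irreducible when non-zero, with
\[
\mu=2\epsilon_2+\epsilon_3,\qquad 2\epsilon_2+\epsilon_{k+2},\qquad \epsilon_2+\epsilon_3+\epsilon_{k+2}
\]
respectively. This gives the three stated values.

Finally, $|\mu|^2\le5$ unless $\mu_1=\mu_2=\mu_3$, and in that case the weight space lies in $\bS$. So on $\bT$ the first term of \eqref{eig} is at least $2$. In degree at least $3$, either two of the $v_j$ lie in $F$ or one lies in $\bL$. Hence $d_1+d_2+d_3\ge\min(2k,k+2m+1)$.
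\end{proof}

The next lemma removes the freedom of bundle automorphisms.

\begin{lemma}\label{gauge}
Let $(\G,\eta)$ and $(\G',\eta')$ be compatible Cartan connections over $N$ for which $Ka$ and $K'a$ take values in $a^\perp$. There is exactly one principal bundle isomorphism $\psi:\G\to\G'$ over the identity with $\psi^*(\eta'a)=\eta a$.
\end{lemma}

\begin{proof}
Let $\cC\to M$ be the bundle of non-zero covectors annihilating $H$. Let $\vartheta$ be its tautological form, so that $d\vartheta$ is symplectic, and let $\delta_r$ be dilation by $r$. Let $\cF$ consist of the linear isomorphisms $j:\bV\to T_c\cC$, $c\in\cC$, with $j^*\vartheta=\Omega(a,\cdot)$ and $j^*d\vartheta=2\Omega$. This is a principal $P$-bundle over $M$ for the action $j\cdot g=(\delta_{1/\chi(g)})_*\circ j\circ g$. Each $j$ induces a conformally symplectic isomorphism of $a^\perp/\R a$ with a fiber of $H$. Sending $j$ to the image of $\bL$ therefore makes $\cF$ a principal $Q$-bundle over $IG(k,H)$.

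By compatibility, $\ker\theta\subset T\G$ is the preimage of $H$. So there is a unique map $\lambda:\G\to\cC$ over $M$ with $\lambda^*\vartheta=\theta$. By \eqref{dsigma}, $d\theta$ has rank $2n$ and kernel $\ker\sigma$. Hence $\lambda$ is a submersion and $\ker\lambda_*=\ker\sigma$. At each $u\in\G$ it follows that $\lambda_*=j(u)\circ\sigma$ for a unique isomorphism $j(u)$, and $j(u)\in\cF$ by \eqref{dsigma}.

Right translation by $g\in Q$ pulls $\sigma$ back to $g^{-1}\sigma$ and $\theta$ back to $\chi(g)^{-1}\theta$, so $j:\G\to\cF$ is equivariant. It covers the inclusion of $N$, because $\sigma^{-1}(\bL)$ is the preimage of $E$. Thus $j$ is an isomorphism onto $\cF|_N$, and it pulls the $\bV$-valued soldering form of $\cF$ back to $\sigma$. So $\psi=(j')^{-1}\circ j$ has the required property. Since $j$ was constructed from $\sigma$ alone, any such $\psi$ satisfies $j'\circ\psi=j$.
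\end{proof}

Let $X_I$ and $Z^I$ be dual bases of $\g_-$ and $\q_+$, adapted to the degree. For any Cartan connection, $d_\eta\Psi=\partial\Psi+\sum_IZ^I\wedge\xi_{X_I}\Psi$. If $\ds\Psi=0$, then \eqref{codiff} gives
\begin{equation}\label{casimir}
\ds d_\eta\Psi=\Box\Psi+\textstyle\sum_IZ^I\cdot(\xi_{X_I}\Psi).
\end{equation}
This operator preserves the sections of each $Q$-submodule of $\ker\ds$, and the sum on the right raises degrees. Up to constants it is the curved Casimir operator of \cite{CSou}.

\begin{lemma}\label{quadratic}
In a Darboux chart, let $\Gamma$ be a section of $\bD$.
\begin{enumerate}
\item $\ds R(\Gamma)$ takes values in $\bD_{\ge4}$.
\item If $\Psi$ is a section of $\bD_{\ge r}$, then $R(\Gamma+\Psi)-R(\Gamma)$ has degree greater than $r$.
\item If $\Gamma$ takes values in $\bS$, then so does $\ds R(\Gamma)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) $R(\Gamma)$ takes values in $\Lambda^2\p_+\otimes\s$, whose degrees are at least $3+3-2=4$. The map $\ds$ sends this space into $\p_+\otimes\s$, and also into $\ker\ds$.

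(2) If $Y\in\p$ has degree at least $i$, then $D_Y$ maps sections of $\bD_{\ge r}$ to functions with values in $\bD_{\ge r+i}$. This is clear for $i<0$, and $D_Y=0$ for $i\ge0$. So each bilinear term in \eqref{curv} has degree at least the sum of the degrees of its two factors. In the difference, one factor is $\Psi$ and the other has positive degree.

(3) One has $(\Gamma_x\cdot\Gamma)_y=[\Gamma_x,\Gamma_y]-\Gamma_{\Gamma_xy}$, and now $\Gamma_xy=\Gamma_yx$. Therefore
\[
2[\Gamma_x,\Gamma_y]=(\Gamma_x\cdot\Gamma)_y-(\Gamma_y\cdot\Gamma)_x .
\]
As $\bS$ is a $P$-module, \eqref{curv} shows that $R(\Gamma)$ is a sum of terms $Z\wedge\Psi$ with $Z\in\p_+$ and $\Psi\in\bS$. For these, $\ds(Z\wedge\Psi)=Z\cdot\Psi\in\bS$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
In Steps 1--3, $N$ lies over a Darboux chart.

\emph{Step 1: reduction to an equation for $\Gamma$.} Let $\eta$ be compatible and quasi-normal. By \eqref{norm}, $Ka$ takes values in $\s\bV\subset a^\perp$. By Lemma \ref{gauge}, there is a unique way to identify its bundle with $\G\subset G$ so that $\eta a=\eta_0a$. Then $\Gamma(X)=(\eta-\eta_0)(\xi_X)$ defines a section of $\q_+\otimes\s$, and \eqref{dsigma} gives
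\[
\kappa(X,Y)a=\Gamma(X)Ya-\Gamma(Y)Xa.
\]
Compare this with \eqref{norm}. Taking $X\in\s$ shows that $\Gamma$ vanishes on $\s$, and hence on $\p$. So $\eta=\eta_\Gamma$. The form $\Gamma-\Phi$ is symmetric in its first two arguments, so it lies in $\bS$. Thus $\Gamma$ is a section of $\bD$, and
\[
\cE(\Gamma):=\ds\kappa-(k+2)\Gamma_{\bT}=0 .
\]
Conversely, if $\Gamma$ is a section of $\bD$ with $\cE(\Gamma)=0$, then $\eta_\Gamma$ is quasi-normal by \eqref{pieceskappa}. Put $\ell\Gamma=\Box\Gamma-(k+2)\Gamma_{\bT}$. For every section $\Gamma$ of $\bD$, \eqref{curv} and \eqref{casimir} give
\begin{equation}\label{E}
\cE(\Gamma)=\ell\Gamma+\textstyle\sum_IZ^I\cdot(\tilde X_I\Gamma)+\ds R(\Gamma).
\end{equation}

\emph{Step 2: necessity.} Note that $\res\bS=\bW^+$. Moreover $\res\Gamma\in\bW^+$ if and only if $\Gamma_{\bT}\in\bT_2^+\oplus\bT_{\ge3}$. Suppose $\cE(\Gamma)=0$, and put $\Phi=\Gamma_{\bT}$. The $\bT_1$ component of \eqref{E} is $(1-k)\Phi_1$. Since $\bT_1=0$ for $k=1$, it follows that $\Phi_1=0$. The $\bT_2$ component is then $(\Box-k-2)\Phi_2$, so $\Phi_2\in\bT_2^+$. By Lemma \ref{formula} the induced splitting is semi-integrable.

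\emph{Step 3: existence and uniqueness.} Let $\gamma$ be a section of $\bW^+$. Consider the $Q$-modules
\[
\bK=\bD\cap\ker\res,\qquad \bJ=\bS_{\ge2}\oplus\bT_{\ge3}.
\]
If $\res\Gamma=\gamma$, then $\Gamma$ and its derivatives take values in $\bS\oplus\bT_2^+\oplus\bT_{\ge3}$. Both $\ell$ and $\q_+$ map this space into $\bJ$. With Lemma \ref{quadratic}(1), this shows that $\cE(\Gamma)$ is a section of $\bJ$.

Next, $\ell:\bK_r\to\bJ_r$ is an isomorphism for every $r$. For $r=1$ both spaces vanish. For $r\ge3$ both equal $\bD_r$, and Lemma \ref{eigen} applies. The space $\bK_2$ consists of the forms whose only non-zero components are $\Psi(f,x,y)$, with $f\in F$ and $x,y\in B$. Symmetrization maps it isomorphically onto $\bS_2$. The component $\Psi_{\bT}$ lies in $\bT_2^+$ and is killed by $\ell$. So on $\bK_2$ the map $\ell$ is $k+2$ times symmetrization.

As $\ell$ is $G_0$-equivariant, it induces isomorphisms of $Q$-modules $\bK_{\ge r}/\bK_{>r}\to\bJ_{\ge r}/\bJ_{>r}$. For a section $\Psi$ of $\bK_{\ge r}$, \eqref{E} and Lemma \ref{quadratic}(2) give
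\begin{equation}\label{change}
\cE(\Gamma+\Psi)-\cE(\Gamma)\equiv\ell\Psi\mod\bJ_{>r}.
\end{equation}

Sections lift through surjections of $Q$-modules, so there is a section $\Gamma$ of $\bS$ with $\res\Gamma=\gamma$. If $\cE(\Gamma)$ takes values in $\bJ_{\ge r}$, then by \eqref{change} there is a section $\Psi$ of $\bK_{\ge r}$ such that $\cE(\Gamma+\Psi)$ takes values in $\bJ_{>r}$. After finitely many such corrections, $\cE(\Gamma)=0$. If $\Gamma$ and $\Gamma+\Psi$ are two solutions, then $\Psi$ is a section of $\bK$, and \eqref{change} shows that its components vanish one degree after another.

\emph{Step 4: globalization.} Over any open set lying over a Darboux chart, any two compatible quasi-normal connections inducing $W$ are related by exactly one isomorphism covering the identity. So the local connections glue, and so do the local isomorphisms between two global ones.

An equivalence pulls one canonical connection back to a canonical connection, so it lifts to an isomorphism. Conversely, an isomorphism induces a diffeomorphism preserving $V$, $\cH$, $E$ and $W$. Since it preserves $V$ and $\cH$, it locally covers a contactomorphism. Since it preserves $E$, and $\pi_*E_L=L$, it is the lift of that contactomorphism.
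\end{proof}

\subsubsection{Splittings that are not semi-integrable}
These are not induced by quasi-normal connections. One may still ask for some other natural choice of connection.

\begin{theorem}\label{general}
If $k\ne2$ or $n=3$, one can assign to every splitting a compatible Cartan connection inducing it, in such a way that every local equivalence lifts to an isomorphism. If $k=2$ and $n\ge4$, this is impossible: there is a splitting with an automorphism that lifts to an automorphism of no compatible Cartan connection inducing it.
\end{theorem}

\begin{proof}
\emph{Existence.} For $k=1$ every splitting is integrable, and Theorem \ref{main} applies. So assume $k\ge3$ or $m=0$, and work in a Darboux chart.

The symmetrization of $\gamma$ on $\bL\times\bL\times\bL$ is a section of $\bS/\bS_{\ge2}$. It has exactly one lift $\Sigma$ to a section of $\bS$ for which $\eta_\Sigma$ is normal. Indeed, for any lift, $\ds\kappa$ takes values in $\bS_{\ge2}$ by Lemma \ref{quadratic}, and $\Box$ is invertible there. So the induction of Step 3 applies, with $\bS_{\ge2}$ in place of both $\bK$ and $\bJ$. The difference $\gamma-\res\Sigma$ is a section of $\res\bT\simeq\bT/\bT_{\ge3}$.

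Let $\Delta=\ds d_{\eta_\Sigma}$. Put $p(x)=x-3$ if $m=0$, and
\[
p(x)=(x-3)(x-k-2)(x-k-4)
\]
otherwise. By \eqref{casimir}, $\Delta$ acts as $\Box$ on sections of each $\bT_{\ge r}/\bT_{>r}$. So by Lemma \ref{eigen}, $p(\Delta)$ maps sections of $\bT$ to sections of $\bT_{\ge3}$. The eigenvalues of $\Box$ on $\bT_{\ge3}$ are at least $4$ if $m=0$, and at least $k+5$ if $k\ge3$ and $m\ge1$. They are not roots of $p$, so $p(\Delta)$ is bijective on sections of $\bT_{\ge3}$. Hence there is exactly one section $\Phi$ of $\bT$ with
\[
\res\Phi=\gamma-\res\Sigma,\qquad p(\Delta)\Phi=0.
\]
The connection $\eta_{\Sigma+\Phi}$ induces the given splitting.

By Step 1, the flat connection of a second Darboux chart is uniquely isomorphic to $\eta_{\Sigma_0}$ for a section $\Sigma_0$ of $\bS$. Changing charts therefore replaces each $\Gamma$ by $\Gamma-\Sigma_0$, and $\gamma$ by $\gamma-\res\Sigma_0$. This changes neither the normal connection constructed above nor $\Phi$. So the local connections glue, and they are natural.

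\emph{Non-existence.} Let $k=2$ and $n\ge4$. Give $\R^{2n-2}$ a symplectic form $\omega$ and a symplectic basis $e_i,e^i$, with $\omega(e_i,e^j)=\delta_i^j$. Put $x^i=\omega(\cdot,e^i)$ and $\beta=x^1\wedge x^2\wedge x^3$. Let $M=\R^{2n-2}\times\R$, with contact form $dz+\omega(x,dx)$. Projection identifies each fiber of $H$ with $\R^{2n-2}$, so $IG(2,H)=M\times IG(2,\R^{2n-2})$.

The three-form $\beta$ vanishes on every two-plane $L$. So for $v\in L$ there is an element $\beta_v\in\Hom(L,L^\perp/L)=U_L$ defined by
\[
\omega(\beta_vw,u)=\beta(v,w,u),\qquad w\in L,\ u\in L^\perp .
\]
Let $W$ consist of the pairs $(v,\beta_v)$. Let $\phi$ be the linear map that sends $e_3$ to $e_3+e_1$ and $e^1$ to $e^1-e^3$, and fixes the other basis vectors and $z$. It preserves $\omega$ and $\beta$, so it is an automorphism of $W$.

Consider the curve $c(s)=((se_2,0),L_s)$, where $L_s$ is spanned by $e_2$ and $e_1+se^3$. It is tangent to $W$, because $\beta_{e_2}e_2=0$ and $\beta_{e_2}(e_1+se^3)=e^3$. It is fixed pointwise by $\phi$. On $L_0^\perp/L_0$ the map $\phi$ is the identity. On $L_s^\perp/L_s$ it fixes $e^3$ and sends $e_3+se^1$ to $e_3+se^1-2se^3$. So for $s\ne0$ it is not a scalar.

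Suppose that $\phi$ lifts to an automorphism $\hat\phi$ of a compatible $(\G,\eta)$ inducing $W$. Lift $c$ to a curve $u(s)$ in $\G$, and write $\hat\phi(u(s))=u(s)q(s)$ with $q(s)\in Q$. Then $Y=\eta(\dot u)$ lies in $\w$, and $Y=\Ad(q^{-1})Y+q^{-1}\dot q$. Let $h(s)\in G$ solve $h^{-1}\dot h=Y$ with $h(0)=1$. Then $h(s)$ stabilizes $\bL$. The curves $hq$ and $h$ have the same left logarithmic derivative, so
\[
q(s)=h(s)^{-1}q(0)h(s).
\]
Thus the actions of the $q(s)$ on $\bP(\bL^\perp/\bL)$ are all conjugate. But $\sigma$ at $u(s)$ identifies $E^\perp/E\simeq L_s^\perp/L_s$ with $\bL^\perp/\bL$, and carries the action of $\phi$ to that of $q(s)$. This action is projectively trivial only for $s=0$, a contradiction.
\end{proof}

The exception reflects a coincidence in Lemma \ref{eigen}: the eigenvalue $k+4$ equals the bound $2k+2$ exactly when $k=2$. The connection $\eta_\Sigma$ and the tensor $\gamma-\res\Sigma$ are natural for every $k$, and together they determine $W$. So they still solve the equivalence problem in the exceptional case.

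\section{Curvature of Contact $k$-Path Geometries}

\subsection{Geometric Meaning of the Contact Torsion}
Part (2) of the next theorem shows that, for $k=1$ and $\Pi=0$, the canonical connection is the one found in \cite{Fox}, up to the choice of the group $G$.

\begin{theorem}\label{torsionthm}
Let $W$ be a contact $k$-path geometry, with canonical Cartan connection $\eta$.
\begin{enumerate}
\item $\eta$ is normal if and only if $\tr\Pi=0$.
\item $W$ is induced by some compatible regular Cartan connection if and only if $\Pi=0$. In that case $\eta$ is regular and normal.
\item If $2\le k\le n-2$, then $W$ is locally equivalent to the flat model if and only if $\Pi=0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Work in a Darboux chart.

(1) The basis of $\g_1=BF$ dual to the $A_i^\alpha$ consists of elements $Z_\alpha^i$ with $Z^i_\alpha f_j=\delta^i_jb_\alpha$ and $Z^i_\alpha B=0$. Let $\Gamma$ be any section of $\bD$ with $\res\Gamma=\gamma$. Its degree two part lies in $\bS_2\oplus\bT_2^+$, where $\Box=k+2$. By \eqref{casimir}, Lemma \ref{quadratic}(1) and \eqref{trPi}, for $x,y\in B$,
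\begin{align*}
(\ds\kappa)(x,y,f_j)&=(k+2)\gamma(x,y,f_j)-\textstyle\sum_\alpha(\tilde A_j^\alpha\gamma)(x,y,b_\alpha)\\
&=\tfrac12(\tr\Pi)(x,y,f_j).
\end{align*}
So normality implies $\tr\Pi=0$.

Conversely, suppose $\tr\Pi=0$. The induction in Step 3 of the proof of Theorem \ref{main} starts from a section $\Gamma$ of $\bS$. By Lemma \ref{quadratic}(3) and the last formula, $\cE(\Gamma)$ takes values in $\bS_{\ge3}$. The correction can then be chosen in $\bS_{\ge3}\subset\bK$, and the same holds at every later stage. The solution therefore has $\Gamma_{\bT}=0$, and so $\ds\kappa=0$.

(2) If $m=0$, then $\Pi=0$. If $m>0$ and a compatible regular connection induces $W$, then $U\oplus W$ and $\cH$ are the terms of homogeneity $-1$ and $-3$ in its filtration of $TN$. By regularity and \eqref{comm}, $\Pi$ is given by the bracket $[X_x,[X_y,[X_z,A]]]$ in $\g_-$. This vanishes, because $[X_z,A]=-X_{Az}$ commutes with $X_y$.

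Conversely, let $\Pi=0$. By the proof of (1), $\eta=\eta_\Gamma$ with $\Gamma$ a section of $\bS$. By \eqref{pieceskappa}, $\kappa$ takes values in $(\q_+\wedge\p_+)\otimes\s$. If $m=0$, the homogeneities in $\s$ are at least $-1$, so $\eta$ is regular. If $m>0$, they are at least $-2$. The only components of $\kappa$ of non-positive homogeneity are then
\[
\Omega(\kappa(A,X_x)y,z),\qquad \Omega(\kappa(X_w,X_x)y,z),\qquad w,x,y,z\in B,\quad A\in B'F.
\]
By \eqref{pieceskappa} and \eqref{Pi}, the first is $(D_A\Gamma)(x,y,z)=-\frac12\Pi(x,y,z;A)=0$. Integrability of $W$ and \eqref{comm} give $\kappa(X_w,X_x)\in\w$, so the second vanishes too.

(3) The model has $\Pi=0$. Conversely, if $\Pi=0$, then $\eta$ is regular and normal. For such a connection, the non-zero component of $\kappa$ of least homogeneity, if there is one, takes values in $\ker\Box$ \cite[Theorem 3.1.12]{CS}. For $2\le k\le n-2$, the components of $\ker\Box\subset C^2$ in Theorem \ref{kostant} come from
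\[
(i,j)=(1,2),\quad(1,k+1),\quad(k+1,k),\quad(k+1,k+2).
\]
Their homogeneities are $0$, $0$, $-2$ and $-2$, except that the last is $-1$ when $k=n-2$ (compare \cite{Yamaguchi}). None is positive, so $\kappa=0$. Thus $\eta$ is locally isomorphic to the Maurer--Cartan form, and Theorem \ref{main} finishes the proof.
\end{proof}

\subsection{Infinitesimal Automorphisms}
Let $\f$ be the Lie algebra of vector fields on $N$ whose local flows are equivalences.

\begin{theorem}\label{gap}
For a contact $k$-path geometry with $N$ connected, $\dim\f\le n(2n+1)$. If $\Pi$ is not identically zero, then $\dim\f$ is at most the number \eqref{bound}. This bound is attained, with $\Pi\ne0$, for every $1\le k\le n-2$. In particular, for $2\le k\le n-2$ it is the largest symmetry dimension of a geometry that is not locally flat.
\end{theorem}

\begin{proof}
Since $\dim\q=n^2+n+\binom k2+m^2$, the number \eqref{bound} equals
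\[
\dim(\g_-\oplus\g_0)-(k+2m-1).
\]
By Theorem \ref{main}, the natural lift $\hat\xi$ of $\xi\in\f$ to $\G=\cF|_N$ preserves $\eta$. So $s=\eta(\hat\xi)$ satisfies the linear equation
\begin{equation}\label{killing}
\xi_Ys=[s,Y]-\kappa(s,Y).
\end{equation}
Evaluation at any $u\in\G$ therefore maps $\f$ isomorphically onto a subspace $\f(u)\subset\g$. This gives the first bound.

Now suppose $\Pi\not\equiv0$, so that $m>0$. Write $\g_{(j)}$ for the part of homogeneity $j$, and put $\g^{(j)}=\bigoplus_{i\ge j}\g_{(i)}$. The dimensions of the spaces $\f(u)\cap\g^{(j)}$ are locally constant on a dense open set. Choose $u$ in this set with $\Pi(u)\ne0$. Let $\mathfrak a_j\subset\g_{(j)}$ be the space of leading terms of elements of $\f(u)\cap\g^{(j)}$.

Let $s_i$ be the functions corresponding to a basis of $\f$. For $j\ge1$, an element $Z\in\f(u)\cap\g^{(j)}$ extends near $u$ to a $\g^{(j)}$-valued function $\sum c_is_i$ with smooth coefficients. Differentiate it using \eqref{killing} and $\kappa(Z,\cdot)=0$. This gives $[Z,Y]\in\f(u)+\g^{(j)}$, and hence
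\begin{equation}\label{prol}
[\mathfrak a_j,\g_{(-1)}]\subset\mathfrak a_{j-1}\qquad(j\ge1).
\end{equation}

The tensor $\Pi(u)$ lies in a module isomorphic to $\R a\otimes S^3B'\otimes B\otimes F$, on which $\q_+$ acts trivially. So $\mathfrak a_0$ annihilates $\Pi(u)$. The irreducible summands of this module have lowest weights $-\nu$, where
\[
\nu=-\epsilon_1+2\epsilon_2+\epsilon_{k+2}\qquad\text{or, if $k\ge2$,}\qquad
\nu=-\epsilon_1+3\epsilon_2-\epsilon_{k+1}+\epsilon_{k+2}.
\]
Let $\varphi\ne0$ be the component of $\Pi(u)$ in one of them, and complexify.

Suppose that $Z'+Z''\in aB'\oplus BF=\g_{(1)}$ is a non-zero element of $\mathfrak a_1$. Since $[aB',B'F]=[BF,a'B]=0$, \eqref{prol} gives $[Z',a'B]\cdot\varphi=0$ and $[Z'',B'F]\cdot\varphi=0$. Each of these equations defines a $G_0$-invariant projective variety of pairs of lines $([Z],[\varphi])$, and one of the two varieties is non-empty. By Borel's fixed point theorem, it contains a pair of lowest weight lines. Then $\nu$ is orthogonal to $\alpha_1$ or to $\alpha_{k+1}$. But these inner products are $-3$ and $\pm1$ for the first $\nu$, and $-4$ and $-2$ for the second. So $\mathfrak a_1=0$. No non-zero element of $\q_+$ commutes with $\g_{(-1)}$, so \eqref{prol} gives $\mathfrak a_j=0$ for all $j\ge1$.

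The element $aa'\in\g_0$ acts on $\varphi$ by a non-zero scalar. So the codimension in $\g_0$ of the annihilator of $\varphi$ is one more than the dimension of the orbit of $[\varphi]$. The closure of this orbit contains the unique closed orbit, which in both cases maps onto $\bP^{k-1}\times\bP^{2m-1}$. Hence $\mathfrak a_0$ has codimension at least $k+2m-1$. This proves the bound.

For sharpness, take the open cell $N=\exp\g_-\subset G/Q$. Let $W$ be the left invariant splitting spanned by
\[
X_{b_1}+A^1_1,\quad X_{b_2},\quad\dots,\quad X_{b_k}.
\]
These elements commute, so $W$ is integrable. Along $\exp\g_-\subset G$, the section $\gamma$ is a non-zero constant multiple of $ab^1\otimes b^1f_1$, which has degree two. So $\tr\Pi\ne0$ by \eqref{trPi}. The splitting is preserved by $\exp\g_-$ and by the stabilizer of this tensor in $G_0$. The orbit of the tensor is a cone over $\bP^{k-1}\times\bP^{2m-1}$, so the stabilizer has codimension $k+2m-1$. The last assertion of the theorem follows from Theorem \ref{torsionthm}(3).
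\end{proof}

\end{document}
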